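\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that dense graphs have\\ fractional clique decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery proved that, for each $r\ge 4$, every graph $G$ with minimum degree at least $(1-1/(100r))|G|$ has a fractional $K_r$-decomposition. We give a short, elementary and self-contained proof of this theorem, which also reduces the constant $100$ to $10$. Inclusion--exclusion gives an exact fractional decomposition of $G$ into cliques of all sizes, and one identity then removes the cliques that are too small.
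\end{abstract}

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of the graph $F$. One can exist only if $G$ is \emph{$F$-divisible}, meaning that $e(F)$ divides $e(G)$ and that the greatest common divisor of the degrees of $F$ divides every degree of $G$. Wilson~\cite{Wilson} proved that divisibility is sufficient when $G$ is a large complete graph, and much work has gone into extending this to graphs of high minimum degree.

Through the work of Haxell and R\"odl~\cite{HR} and of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, this problem is now closely tied to its linear relaxation. A \emph{fractional $K_r$-decomposition} of $G$ is an assignment of non-negative weights to the copies of $K_r$ in $G$ under which the copies containing any given edge have total weight $1$. Let $\delta^*_{K_r}$ be the infimum of those $\delta$ for which every sufficiently large graph $G$ with $\delta(G)\ge\delta|G|$ has a fractional $K_r$-decomposition. Upper bounds on these thresholds transfer to exact decompositions as follows.

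\begin{theorem}[Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO}]\label{transfer}
For every graph $F$ with chromatic number $\chi\ge 3$ and every $\varepsilon>0$, each sufficiently large $F$-divisible graph $G$ with
$\delta(G)\ge(\max\{\delta^*_{K_\chi},1-1/(\chi+1)\}+\varepsilon)|G|$
has an $F$-decomposition.
\end{theorem}

Delcourt and Postle~\cite{DP} recently showed that $\delta^*_{K_3}=3/4$, as part of their proof of Nash-Williams' conjecture. For $r\ge4$ the threshold is unknown, though Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} have shown that it exceeds the long-conjectured value $1-1/(r+1)$. Lower bounds on $1-\delta^*_{K_r}$ of order $r^{-10}$, $r^{-4}$ and $r^{-3/2}$ were proved in turn by Yuster~\cite{Yuster}, by Dukes~\cite{Dukes}, and by Barber, K\"uhn, Lo, Montgomery and Osthus~\cite{BKLMO}. The correct order, $r^{-1}$, was reached by Montgomery~\cite{Montgomery}, who showed for each $r\ge4$ that every graph $G$ with $\delta(G)\ge(1-1/(100r))|G|$ has a fractional $K_r$-decomposition. Zhang and Ge have since shown that $\delta^*_{K_4}\le 31/33$ (see~\cite{GH}), but for $r\ge5$ we know of no improvement on Montgomery's bound.

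Montgomery's proof analyses a multi-stage random process that selects an almost complete subgraph of $G$. It then decomposes these subgraphs, starting from the case of a clique with a matching removed, and finally corrects the resulting approximate decomposition. Delcourt, Lesgourgues and Postle~\cite{DLP} found a streamlined version of this strategy which extends to hypergraphs, but for graphs it gives the weaker bound $\delta^*_{K_r}\le 1-r^{-1-o(1)}$.

Here we give a direct proof of Montgomery's theorem, with a better constant.

\begin{theorem}\label{main}
For each $r\ge3$, every graph $G$ with $\delta(G)\ge(1-1/(10r))|G|$ has a fractional $K_r$-decomposition.
\end{theorem}

As in~\cite{Montgomery}, there is no assumption that $G$ is large. Theorem~\ref{transfer} now gives the following.

\begin{corollary}
For every graph $F$ with $\chi(F)\ge3$ and every $\varepsilon>0$, each sufficiently large $F$-divisible graph $G$ with $\delta(G)\ge(1-1/(10\chi(F))+\varepsilon)|G|$ has an $F$-decomposition.
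\end{corollary}

Like Dross~\cite{Dross} and the authors of~\cite{BKLMO,Montgomery}, we choose an initial weighting of cliques and then adjust it locally, and our adjustment is similar in spirit to the gadgets of~\cite{BKLMO}. The initial weighting is a classical one. Up to scaling, it is the distribution that Shearer~\cite{Shearer} used to determine the limits of the Lov\'asz local lemma (see also Scott and Sokal~\cite{SS}), and its positivity follows from the usual induction for that lemma. Ambartzumian and Sukiasian~\cite{AS} used the same construction to obtain point processes with prescribed pair correlations (see also~\cite{KLS}). The closest earlier work on decompositions is~\cite[Section~3]{DLP}, where a distribution of this kind is found by M\"obius inversion for a complete hypergraph with a matching removed, and the small cliques it produces are treated as an error to be corrected. Our contribution is to apply Shearer's distribution to $G$ itself, and to use its monotonicity to eliminate the small cliques in one step. No sampling of subgraphs or decomposition of special graphs is then needed.

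We outline the argument in Section~\ref{sketch}. The complete proof is in Sections~\ref{initial} and~\ref{correct}, and relies on none of the results cited above.

\subsection{Notation}
Throughout, $G$ is a graph with $n\ge1$ vertices, and
\[
d=n-\delta(G)\ge1\qquad\text{and}\qquad p=\frac1{4d}.
\]
Thus, every vertex has at most $d$ non-neighbours, counting itself. A \emph{clique} is a set of pairwise adjacent vertices, possibly empty, and $\KK$ is the set of all cliques of $G$. We regard edges as cliques of size $2$. We write $N(v)$ for the neighbourhood of a vertex $v$, $N(K)$ for the set of vertices adjacent to every vertex in $K$, and $U-v$ for $U\setminus\{v\}$. Given weights $w_K$, $K\in\KK$, the \emph{weight over} an edge $e$ is $\sum_{K\in\KK:\,e\subseteq K}w_K$. For each $K\in\KK$, let $\one_K:E(G)\to\{0,1\}$ be the indicator function of the edges inside $K$.

\section{Proof sketch}\label{sketch}
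A clique with at least $r$ vertices has a fractional $K_r$-decomposition by symmetry. It is therefore enough to put non-negative weights on the cliques of size \emph{at least} $r$ so that the weight over each edge is $1$.

\subsection{The initial weighting}
At first we allow cliques of any size. We look for a random clique $X$ with $\PP(S\subseteq X)=p^{|S|}$ for every $S\in\KK$, so that, in particular, all edges are equally likely to lie in $X$. Inclusion--exclusion leaves only one candidate for $\PP(X=K)$, and our choice of $p$ is small enough to make it positive. Dividing by $p^2$ gives weights $w_K$, $K\in\KK$, with weight exactly $1$ over each edge. The formula also shows that adding a vertex to a clique multiplies its weight by at least $p$.

\subsection{The correction}
Let $K$ be a clique with $2\le|K|<r$. If $L$ is a clique formed by adding $r$ vertices to $K$, then $K$ together with $r-1$ copies of $L$ can be exchanged for cliques of size at least $r$. We dispose of the weight on $K$ by making this exchange equally with all such $L$. Each added vertex costs a factor of at most $1/p=4d$ in weight, but can be chosen in at least $8rd$ ways. This leaves enough weight on the cliques $L$ to pay for all the exchanges.

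\section{Weighting cliques of every size}\label{initial}
In this section we prove the following lemma, which holds for every graph $G$.

\begin{lemma}\label{weights}
There are positive weights $w_K$, $K\in\KK$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{exact} the weight over each edge of $G$ is $1$, and
\item\label{mono} $w_L\ge p^{|L\setminus K|}\,w_K$ for all $K,L\in\KK$ with $K\subseteq L$.
\end{enumerate}
\end{lemma}

The weights will be defined using the function
\[
Z(U)=\sum_{S\in\KK:\,S\subseteq U}(-p)^{|S|},\qquad U\subseteq V(G).
\]
We first show that $Z$ is positive and decreasing.

\begin{lemma}\label{positive}
For each $U\subseteq V(G)$ we have $Z(U)>0$, and, for each $v\in U$,
\begin{equation}\label{step}
(1-2p)\,Z(U-v)\le Z(U)\le Z(U-v).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|U|$, starting from $Z(\emptyset)=1$. Let $v\in U$ and $W=U\cap N(v)$. Separating the cliques in $U$ according to whether they contain $v$ gives
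\[
Z(U)=Z(U-v)-pZ(W).
\]
The set $W$ is obtained from $U-v$ by deleting at most $d$ vertices. By the induction hypothesis, $Z(W)>0$ and
\[
Z(U-v)\ge(1-2p)^dZ(W)\ge(1-2pd)Z(W)=Z(W)/2.
\]
Hence $0<pZ(W)\le 2pZ(U-v)$, which gives~\eqref{step}. As $2p<1$, it follows that $Z(U)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weights}]
For each $K\in\KK$, let
\[
w_K=p^{|K|-2}\,Z(N(K))=\sum_{T\in\KK:\,K\subseteq T}(-1)^{|T\setminus K|}\,p^{|T|-2},
\]
where the two expressions agree because the cliques containing $K$ are exactly the sets $K\cup S$ with $S$ a clique in $N(K)$. By Lemma~\ref{positive}, $w_K>0$. If $K\subseteq L$, then $N(L)\subseteq N(K)$, so $Z(N(L))\ge Z(N(K))$ by~\eqref{step}, and~\ref{mono} follows. Finally, for each edge $e$,
\[
\sum_{K\in\KK:\,e\subseteq K}w_K=\sum_{T\in\KK:\,e\subseteq T}p^{|T|-2}\sum_{K:\,e\subseteq K\subseteq T}(-1)^{|T\setminus K|}=1,
\]
since the inner sum vanishes unless $T=e$. This proves~\ref{exact}.
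\end{proof}

\section{Clearing the weight from the small cliques}\label{correct}
The exchange described in Section~\ref{sketch} is the following identity.

\begin{lemma}\label{exchange}
If a clique $L$ is the disjoint union of $K$ and $B$, where $|B|=r$, then
\[
\one_K+(r-1)\one_L=\one_B+\sum_{x\in B}\one_{L-x}.
\]
\end{lemma}

\begin{proof}
Both sides equal $r$ on the edges inside $K$, equal $r-1$ on the other edges inside $L$, and vanish elsewhere.
\end{proof}

We can now deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
The degree condition says that $n\ge10rd$. Take the weights $w_K$ from Lemma~\ref{weights}. Call a clique $K$ \emph{small} if $2\le|K|<r$ and \emph{large} if $|K|\ge r$. The remaining cliques contain no edges, and we discard them.

For each small clique $K$, let $\BB_K$ be the set of cliques of size $r$ in $N(K)$. If we choose the vertices of such a clique one at a time, then each must be adjacent to fewer than $2r$ given vertices, so there are always at least $n-2rd\ge8rd=2r/p$ choices. Therefore,
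\begin{equation}\label{count}
|\BB_K|\ge\frac{(2r/p)^r}{r!}.
\end{equation}
Let $t_K=w_K/|\BB_K|$. Simultaneously for every small $K$ and every $B\in\BB_K$, writing $L=K\cup B$,
\begin{itemize}
\item remove weight $t_K$ from $K$ and weight $(r-1)t_K$ from $L$, and
\item add weight $t_K$ to $B$ and to each of the cliques $L-x$, $x\in B$.
\end{itemize}
Call the resulting weights $w'_K$. By Lemma~\ref{exchange}, the weight over each edge is still $1$. Only large cliques have gained weight, so $w'_K=0$ for every small $K$.

We claim that $w'_L\ge0$ for every large $L$. If $L$ loses any weight, then $|L|\le2r-1$, so it does so for at most $\binom{2r-1}{r}$ pairs $(K,B)$. For each of these pairs, Lemma~\ref{weights}\ref{mono} gives $w_K\le p^{-r}w_L$, and hence $t_K\le w_L\cdot r!/(2r)^r$ by~\eqref{count}. The proportion of $w_L$ that is removed is thus at most
\[
(r-1)\binom{2r-1}{r}\frac{r!}{(2r)^r}=(r-1)\,\frac{r(r+1)\cdots(2r-1)}{(2r)^r}\le(r-1)\Big(\frac34\Big)^r<1.
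\]
Here the first inequality is the AM--GM inequality, and the second holds because $(r-1)(3/4)^r$ is largest when $r\in\{4,5\}$, where it equals $243/256$. This proves the claim.

Finally, replace each large clique $L$ by its subsets of size $r$, giving each of them weight $w'_L/\binom{|L|-2}{r-2}$. Every edge inside $L$ lies in $\binom{|L|-2}{r-2}$ of these subsets, so the weight over each edge remains $1$. The result is a fractional $K_r$-decomposition of $G$.
\end{proof}

\end{document}
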